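\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\renewcommand{\phi}{\varphi}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\title[Minimal rational curves]{Minimal rational curves in the moduli of supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In odd characteristic $p$, we determine the least degree of the Hodge bundle of a non-isotrivial family of supersingular K3 surfaces over $\P^1$ with given generic Artin invariant, and we construct projective families attaining it. In Artin invariant $10$ this degree is $p^5-1$. Through a general point of the period domain the least degree is instead $p^9-p^8$, and the minimal curves are exactly the twistor lines. Finitely many of these pass through the point, whereas infinitely many rational curves of degree $p^9-1$ do.
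\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lieblich \cite{L} constructed non-isotrivial families of supersingular K3 surfaces over $\A^1$, and with them rational curves through every point of Artin invariant $10$ in the moduli space. This paper gives an optimal form of that existence theorem: we find the complete families of least degree, both overall and through a general point.

We work over an algebraically closed field $k$ of characteristic $p\geq 3$. A \emph{family} is a smooth proper morphism of algebraic spaces whose geometric fibers are K3 surfaces of Picard number $22$. The \emph{degree} of a family $f:X\to\P^1$ is the degree of its Hodge bundle $f_*\Omega^2_{X/\P^1}$. If the generic Artin invariant is $\sigma$, then $f$ has a period map to Ogus's period domain $M$. This is a smooth projective scheme of dimension $\sigma-1$ with an action of a finite orthogonal group $O(V)$. Degrees of curves in $M$ are also measured by the Hodge bundle.

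\begin{thm}\label{A}
Let $2\leq\sigma\leq10$, and let $f:X\to\P^1$ be a non-isotrivial family with generic Artin invariant $\sigma$.
\begin{enumerate}
\item We have
$$\deg f\geq\begin{cases}p^{\sigma/2}-1&\text{if $\sigma$ is even,}\\ p^{(\sigma+1)/2}-p&\text{if $\sigma$ is odd.}\end{cases}$$
\item If some fiber has Artin invariant $\tau$, where $\sigma/2\leq\tau<\sigma$, then
$$\deg f\geq p^\tau-p^{2\tau-\sigma}.$$
\end{enumerate}
For all $p$, $\sigma$ and $\tau$, each bound is attained by a projective family. If $\sigma$ is even, the period map of a family attaining \textup{(1)} is unique up to $O(V)\times\Aut(\P^1)$.
\end{thm}

The curves of \cite{L} are among the \emph{twistor lines} of Bragg and Lieblich \cite{BL}, recalled in Definition \ref{D:twistor}. The second theorem characterizes twistor lines among complete curves of any genus.

\begin{thm}\label{B}
Let $3\leq\sigma\leq10$.
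\begin{enumerate}
\item There is a dense open subset $M^{\gen}\subset M$ such that every complete integral curve meeting $M^{\gen}$ has degree at least $p^{\sigma-1}-p^{\sigma-2}$, with equality if and only if it is a twistor line.
\item Every point of $M$ of Artin invariant $\sigma$ lies on exactly
$$(p^\sigma+1)(p^{\sigma-1}-1)/(p-1)$$
twistor lines, and on infinitely many rational curves of degree $p^{\sigma-1}-1$. The normalization of each of these curves carries a non-isotrivial projective family.
\end{enumerate}
\end{thm}

We also show that any finite set of supersingular K3 surfaces occurs among the fibers of one projective family over $\P^1$ (Corollary \ref{C:finite}). We do not treat characteristic $2$, and we do not decide whether a general point lies on rational curves of degree strictly between the two values in Theorem \ref{B}.

\subsection{Outline}
Sections \ref{S:char} and \ref{S:proj} collect facts about $M$ and its projections to smaller period domains. Section \ref{S:bound} proves the lower bounds, and Section \ref{S:curves} constructs the rational curves. Section \ref{S:K3} passes to K3 surfaces and completes the proofs of Theorems \ref{A} and \ref{B}(2). Theorem \ref{B}(1) is proved in Section \ref{S:cover}.

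\subsection{History}
For $\sigma=2$ the components of $M$ are projective lines \cite{O1}, and the minimal families come from the Kummer construction on Moret-Bailly's pencil \cite{MB}. Families of degree $2$ have Calabi--Yau total space and were studied by Schr\"oer \cite{Sc} and Ekedahl \cite{E}. For $\sigma=3$ the components of $M$ are Fermat surfaces of degree $p+1$, whose nonplanar rational curves of low degree were classified by Ojiro \cite{Oj}.

Bragg and Lieblich \cite{BL} extended the construction of \cite{L} to all Artin invariants and proved that the moduli spaces are unirational. Baudin, Patakfalvi and Zhang \cite[Theorem A, Addendum 2]{BPZ} used their work to place every supersingular K3 surface in a non-isotrivial projective family over $\P^1$. In \cite{L}, distinct elliptic pencils are asserted to give distinct curves, and hence infinitely many through one point. Since these curves are twistor lines, only finitely many are in fact distinct. Theorem \ref{B}(2) recovers the infinitude with other curves.

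The projections of Section \ref{S:proj} go back to Rudakov and Shafarevich \cite{RS}, and their fibers are described in \cite{BL}. We include proofs because we need exact intersection numbers. The use of Frobenius to force a high order of contact in Section \ref{S:bound} is in the spirit of St\"ohr and Voloch \cite{SV}.

\section{A few remarks on characteristic subspaces}\label{S:char}

Write $[n]=(p^n-1)/(p-1)$. Let $V$ be an $\F_p$-space of dimension $2\sigma\geq2$ with a nondegenerate, non-split symmetric bilinear form. It is unique up to isometry and has $(p^\sigma+1)[\sigma-1]$ isotropic lines. Outside Section \ref{S:K3} we allow $\sigma>10$.

For a $k$-algebra $R$, let $\phi=1\otimes F$ be the Frobenius of $V_R=V\otimes R$. For a direct summand $K$, we write $\phi K\cong F^*K$ for the summand generated by its image. A \emph{Lagrangian} is a totally isotropic summand of rank $\sigma$. Over a field, the Lagrangians form two rulings, and $A,B$ lie in the same ruling if and only if $\sigma-\dim A\cap B$ is even. That $V$ is non-split means that $\phi$ exchanges the rulings. Two Lagrangians are \emph{adjacent} if they meet in a hyperplane. We use two standard facts.
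\begin{enumerate}
\item[(L1)] A corank one subbundle $P$ of a Lagrangian $A$ lies in a unique adjacent Lagrangian $A'$. The line bundles $A/P$ and $A'/P$ are dual, and they are the two isotropic lines of $P^\perp/P$.
\item[(L2)] Over a field, if $A,A'$ are adjacent and $B$ is Lagrangian, then one of $A\cap B$ and $A'\cap B$ is a hyperplane in the other.
\end{enumerate}

A Lagrangian $K$ is \emph{characteristic} if it is adjacent to $\phi K$. Over a field it is enough, by parity, that $\dim K\cap\phi K\geq\sigma-2$. Ogus \cite[\S4]{O1} shows that the characteristic subspaces are parametrized by a smooth projective scheme $M=M_V$ of pure dimension $\sigma-1$. Over $k$ it has two components, one for each ruling.

Let $K$ be the universal bundle on $M$ and put $\lambda=K/(K\cap\phi K)$. By (L1) we have $\phi K/(K\cap\phi K)\cong\lambda^{-1}$, and hence
\begin{equation}\label{E:det}
\lambda^{2}\cong(\det K)^{1-p}.
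\end{equation}
Thus $\lambda$ is ample. For a complete curve $C$ mapping to $M$, we write $\deg C$ for the degree of the pullback of $\lambda$.

The \emph{Artin invariant} of a point $K$ is $\sigma-\dim_{\F_p}(K\cap V)$. We call $K$ \emph{strict} if $K\cap V=0$. By \cite[\S3]{O1}, a strict $K$ over a perfect field $L$ contains a vector $x$ such that, with $x_i=\phi^ix$,
$$K=\langle x_0,\dots,x_{\sigma-1}\rangle$$
and any $2\sigma$ consecutive $x_i$ form a basis of $V_L$. We call the $x_i$ \emph{Ogus vectors} for $K$. It follows that $(x_i,x_j)=0$ for $|i-j|<\sigma$, that $(x_i,x_{i+\sigma})\neq0$, and that $\dim K\cap\phi^mK=\sigma-m$ for $0\leq m\leq\sigma$.

\begin{lem}\label{L:pair}
Let $K$ be strict, let $0\leq n<\sigma$, and put $r=\sigma-n$. If $z=\sum_{i=0}^nc_ix_{a+i}$, then
$$(z,\phi^rz)=c_0c_n^{p^r}(x_a,x_{a+\sigma}).$$
In particular, $K\cap U_L=0$ for every totally isotropic $U\subset V$.
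\end{lem}

\begin{proof}
In the expansion of $(z,\phi^rz)$, only one pair of indices differs by at least $\sigma$. This gives the formula. It shows that every nonzero $z\in K$ has $(z,\phi^rz)\neq0$ for some $r$, whereas $U_L$ is totally isotropic and stable under $\phi$.
\end{proof}

\section{Projections and twistor lines}\label{S:proj}

Suppose $\sigma\geq2$. Let $v\in V$ be a nonzero isotropic vector, and put $\bar V=v^\perp/\langle v\rangle$ and $\bar M=M_{\bar V}$. Let $M_v\subset M$ be the closed subscheme where $v\in K$. The rule $K\mapsto K/v$ identifies $M_v$ with $\bar M$, compatibly with $\lambda$. So $M_v$ is a smooth divisor meeting both components of $M$. The union of these divisors is the non-strict locus.

\begin{prop}\label{P:proj}
There is a morphism $\pi_v:M\to\bar M$ with the following properties.
\begin{enumerate}
\item Off $M_v$ it sends $K$ to the image of $K\cap v^\perp$. On $M_v$ it sends $K$ to $\phi(K/v)$.
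\item We have a numerical equivalence $\pi_v^*\lambda\equiv\lambda-(p-1)M_v$, and this class is nef. A curve $C\subset M_v$ satisfies $\pi_v^*\lambda\cdot C=p\deg C$ and $M_v\cdot C=-\deg C$.
\item If $\bar w\in\bar V$ is nonzero and isotropic, then $\pi_v^{-1}(\bar M_{\bar w})$ is, as a set, the union of the $M_w$ over the $p$ lifts $w\in v^\perp$ of $\bar w$. On each $M_w$, the map $\pi_v$ is the projection attached to the image of $v$ in $w^\perp/\langle w\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $(v,\cdot):K\to\cO_M$ has image $\cO(-M_v)$, so its kernel $P$ is a subbundle of corank one. Let $K'\supset P$ be the adjacent Lagrangian. Off $M_v$ we have $K'=P+\langle v\rangle$, so $v\in K'$ everywhere. Put $\bar K=K'/v$.

Off $M_v$, the space $K\cap\phi K\cap v^\perp$ has dimension at least $\sigma-2$ and injects into $\bar K\cap\phi\bar K$. By semicontinuity and parity, $\bar K$ is characteristic at every point. As $M$ is reduced, it defines a morphism $\pi_v$.

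Pulling back by Frobenius shows that $(v,\cdot)$ maps $\phi K$ into $\cO(-pM_v)$. Hence $K\cap\phi K\to\cO(-M_v)$ vanishes along $M_v$. There we get $P=K\cap\phi K$ and $K'=\phi K$, proving (1). By (L1),
\begin{equation}\label{E:KP}
K'/P\cong\cO(M_v),
\end{equation}
so $\det\bar K\cong(\det K)(2M_v)$. Now \eqref{E:det} gives the equivalence in (2). The remaining assertions of (2) follow because $\pi_v$ is Frobenius on $M_v$.

For (3), it is clear that $\pi_v(M_w)\subset\bar M_{\bar w}$. Suppose $\bar w\in\pi_v(K)$. If $v\in K$, then $K$ contains every lift $w$. Otherwise $w+cv\in K$ for some $c\in k$, and $(c^p-c)v\in K+\phi K$. By (L1), an isotropic vector of $K+\phi K$ lies in $K$ or in $\phi K$, and $v$ lies in neither. So $c\in\F_p$. The last assertion holds off $M_v$ by (1), and hence everywhere.
\end{proof}

Let $U\subset V$ be totally isotropic of dimension $j$. Projecting successively along a basis of $U$ gives a morphism $\pi_U:M\to M_{U^\perp/U}$. It sends a strict $K$ to the image of $K\cap U^\perp$, which is again strict. It sends a point $K\supset U$ to $\phi^j(K/U)$. Moreover
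\begin{equation}\label{E:piU}
\pi_U^*\lambda\equiv\lambda-(p-1)D_U,
\end{equation}
where $D_U$ is an effective divisor with support $\bigcup_{0\neq w\in U}M_w$.

\begin{defn}\label{D:twistor}
A \emph{twistor line} attached to $v$ is the reduced fiber of $\pi_v$ over a strict $k$-point of $\bar M$.
\end{defn}

These are the closures of the affine lines considered in \cite{BL}.

\begin{lem}\label{L:twistor}
A twistor line $\ell$ attached to $v$ is an integral rational curve with
$$M_v\cdot\ell=p^{\sigma-2}\quad\text{and}\quad\deg\ell=(p-1)p^{\sigma-2}.$$
For isotropic $w\notin\langle v\rangle$ we have $M_w\cdot\ell\leq1$. Every $K\in\ell$ satisfies $\dim(K\cap V)\leq1$.
\end{lem}

\begin{proof}
Choose an isotropic $v'\in V$ with $(v,v')=1$, and identify $\bar V$ with $\langle v,v'\rangle^\perp$. Let $\ell$ lie over $\bar K$, with Ogus vectors $\bar x_i$, and put $K'=\bar K\oplus\langle v\rangle$.

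A Lagrangian $K$ adjacent to $K'$ and not containing $v$ is determined by $P=K\cap v^\perp$. This is the graph $\{y+\xi(y)v\}$ of a linear form $\xi$ on $\bar K$, and every $\xi$ occurs. Such a $K$ is characteristic if and only if $\dim P\cap\phi P\geq\sigma-2$. Equivalently, the graphs $P$ and $\phi P$ agree over $\bar K\cap\phi\bar K$, that is,
$$\xi(\bar x_i)=t^{p^i}\qquad(0\leq i\leq\sigma-2)$$
for some $t$. Thus $\ell\setminus M_v\cong\A^1$. By Proposition \ref{P:proj}(1), $\ell\cap M_v$ is a single point, which lies in the closure of $\A^1$ by properness.

The hyperplane $P\subset K'$ has coordinates $(t:t^p:\dots:t^{p^{\sigma-2}}:-1)$. So \eqref{E:KP} gives $M_v\cdot\ell=p^{\sigma-2}$, and Proposition \ref{P:proj}(2) gives the degree.

The divisor $M_{v'}$ misses $M_v$ and cuts out the reduced point $t=0$, so $M_{v'}\cdot\ell=1$. This handles all $w\notin v^\perp$. If $w\in v^\perp\setminus\langle v\rangle$, then $M_w$ misses $\ell$ by Proposition \ref{P:proj}(3). Every totally isotropic plane in $V$ contains such a $w$, which gives the last assertion.
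\end{proof}

\section{Proof of the lower bounds}\label{S:bound}

Let $C$ be a smooth connected projective curve with a nonconstant, generically strict map to $M$. Write $K$ for the resulting bundle on $C$. The idea is to compare the moving subspace $K$ with the Frobenius translates of one fixed fiber.

Fix $u\in C(k)$ with $K(u)$ strict, and let $x_i$ be Ogus vectors for $K(u)$. Let $L$ be the perfect closure of $k(C)$. Put $A_i=\phi^iK_L$ and $B_i=\phi^iK(u)\otimes_kL$, and define
$$\delta_u(m)=\dim(A_0\cap B_m)=\dim(A_i\cap B_{i+m}).$$
By (L2), consecutive values of $\delta_u$ differ by exactly one. Specializing to $u$ gives $\delta_u(\sigma)=0$, so $\delta_u(\sigma-1)=1$. Since the map is nonconstant, $\delta_u(0)<\sigma$.

Let $r=r(u)$ be the largest integer with $\delta_u(\sigma-r)=r$, and put $n=\sigma-r$. Then $r,n\geq1$ and $\delta_u(n-1)=r-1$. Put $P=A_0\cap B_n$.

\begin{lem}\label{L:z}
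There is a vector $z=\sum_{i=0}^nc_ix_{n+i}$, with $c_i\in k(C)$ and $c_n\neq0$, such that $z,\phi z,\dots,\phi^{r-1}z$ is a basis of $P$.
\end{lem}

\begin{proof}
The space $A_1\cap B_n$ has dimension $r-1$. By (L2) it lies both in $P$ and in $\phi P=A_1\cap B_{n+1}$. Hence $\dim(P+\phi P)\leq r+1$.

Define the \emph{top index} of a nonzero vector of $\langle x_n,\dots,x_{n+\sigma}\rangle$ to be the largest $i$ such that $x_i$ occurs in it. The set $S$ of top indices of $P$ has $r$ elements, and the set for $\phi P$ is $S+1$. Their union has at most $r+1$ elements, so $S=\{s,\dots,s+r-1\}$ for some $s$. It follows that $P$ consists of the vectors of $P+\phi P$ with top index less than $s+r$.

Let $z\in P$ have top index $s$. We can take it rational over $k(C)$, because $P$ is. Inductively $\phi^iz\in P$ for $i<r$, and these vectors form a basis. Finally $\delta_u(n-1)<r$, so $P\not\subset B_{n-1}$. Thus $s+r-1=n+\sigma-1$, that is, $s=2n$.
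\end{proof}

Let $e$ be the degree of the pullback of $\cO(1)$ under $(c_0:\dots:c_n):C\to\P^n$.

\begin{prop}\label{P:bound}
This map sends $u$ to $(1:0:\dots:0)$, and
$$\deg C\geq(p^r-1)e,\qquad e\geq\max(1,p^{\sigma-2r}).$$
\end{prop}

\begin{proof}
The vector $z$ spans a line subbundle $Z\subset V\otimes\cO_C$ of degree $-e$. At every closed point the lines $Z,\dots,\phi^{r-1}Z$ have distinct top indices, so they are independent. Their sum is therefore a subbundle $\mathcal P$ of degree $-[r]e$. It lies in $K$ and in the trivial bundle $\mathcal B=\phi^nK(u)\otimes_k\cO_C$.

The form induces a map $K/\mathcal P\to(\mathcal B/\mathcal P)^\vee$, which is generically an isomorphism. Hence $\deg K\leq2\deg\mathcal P=-2[r]e$. By \eqref{E:det} this is the first inequality.

Now work over $\cO=\cO_{C,u}$, with uniformizer $t$. Scale $z$ so that the $c_i$ lie in $\cO$ and do not all vanish at $u$. The vector
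$$\phi^{r-1}z(u)=\sum_{i=0}^nc_i(u)^{p^{r-1}}x_{\sigma-1+i}$$
lies in $K(u)=\langle x_0,\dots,x_{\sigma-1}\rangle$. So $c_i(u)=0$ for $i>0$, and $c_0$ is a unit. In particular $e\geq\ord_uc_n\geq1$.

Modulo $t^{p^n}$, the module $\phi^nK$ equals $\mathcal B$. As $z$ lies in both $K$ and $\mathcal B$, we get
$$(z,K+\phi^nK)\subset t^{p^n}\cO.$$
Both points of $\operatorname{Spec}\cO$ are strict, so $K\oplus\phi^nK\to V_{\cO}$ has constant rank $\sigma+n$. Its image is therefore a direct summand. That summand contains $\phi K$ generically, and hence over $\cO$. Since $\phi^rz\in\phi K$, we conclude that $(z,\phi^rz)\in t^{p^n}\cO$. By Lemma \ref{L:pair}, this pairing is a unit times $c_n^{p^r}$. Thus
$$e\geq\ord_uc_n\geq p^{n-r}=p^{\sigma-2r}.\qedhere$$
\end{proof}

\begin{lem}\label{L:drop}
Suppose that some $u_0\in C(k)$ has Artin invariant $\sigma-j$, where $1\leq j\leq\sigma/2$. Then $r(u)\leq j$ for general $u$.
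\end{lem}

\begin{proof}
Put $U=K(u_0)\cap V$ and $m=\sigma-2j$. The space $\bar B=K(u_0)/U$ is strict of dimension $\sigma-j$, and $\pi_U(K(u_0))=\phi^j\bar B$. Therefore the open condition
$$\phi^m\pi_U(K(u))\cap\bar B=0$$
holds at $u=u_0$, and so at a general strict point $u$.

For such a $u$, a vector of $\phi^mK(u)\cap K(u_0)$ is orthogonal to $U$ and maps to zero in $(U^\perp/U)_k$. It lies in $U_k$, so it vanishes by Lemma \ref{L:pair}. Semicontinuity now gives $\delta_u(m)=0$. Since $\delta_u$ changes by one at each step,
$$r=\delta_u(n)\leq|n-m|=|2j-r|.$$
As $j\geq1$, this forces $r\leq j$.
\end{proof}

\begin{cor}\label{C:bound}
The bounds \textup{(1)} and \textup{(2)} of Theorem \ref{A} hold for $\deg C$. If $\sigma$ is even and \textup{(1)} is an equality, then $r(u)=\sigma/2$ and $e=1$ for every strict $u$.
\end{cor}

\begin{proof}
Put $\beta(r)=(p^r-1)\max(1,p^{\sigma-2r})$. Proposition \ref{P:bound} gives $\deg C\geq\beta(r(u))$. For $r\leq\sigma/2$ the function $\beta(r)=p^{\sigma-r}-p^{\sigma-2r}$ is strictly decreasing. For $r>\sigma/2$ we have $\beta(r)=p^r-1>\beta(\lfloor\sigma/2\rfloor)$. This gives (1) and the last assertion. Lemma \ref{L:drop} with $j=\sigma-\tau$ gives (2).
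\end{proof}

\section{Rational curves in the period domain}\label{S:curves}

The extremal curves are obtained from the case $\sigma=2$ over a larger finite field, by restriction of scalars followed by projection.

\begin{example}\label{X:res}
Let $q=p^n$. Let $V$ be the space of Hermitian $2\times2$ matrices over $\F_{q^2}$, with quadratic form $\Tr_{\F_q/\F_p}\circ\det$. Thus $\sigma=2n$. There is an orthogonal decomposition
$$V_k=\bigoplus_{i=0}^{n-1}\phi^iW,\qquad W=V\otimes_{\F_q}k=k^2\otimes k^2,$$
and $\phi^n(a\otimes b)=b^{(q)}\otimes a^{(q)}$ on $W$. For a line $l\subset k^2$, put
$$K_l=\bigoplus_{i=0}^{n-1}\phi^i(l\otimes k^2).$$
Passing to $\phi K_l$ replaces the summand $l\otimes k^2$ by $k^2\otimes l^{(q)}$, and these two planes meet in a line. So $V$ is non-split and $K_l$ is characteristic.

We obtain a map $\P^1\to M$ with $\deg K=-2[n]$, hence of degree $p^n-1$. It is generically strict, because $K_l\cap K_{l'}=0$ for $l\neq l'$. For the first coordinate line $l_0$, the space $K_{l_0}\cap V$ consists of the matrices $\operatorname{diag}(a,0)$ with $a\in\F_q$. It has dimension $n$.
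\end{example}

\begin{prop}\label{P:sharp}
For $\sigma/2\leq\tau<\sigma$ there is a generically strict map $\P^1\to M$ of degree $p^\tau-p^{2\tau-\sigma}$ whose image contains a point of Artin invariant $\tau$.
\end{prop}

\begin{proof}
Take Example \ref{X:res} with $n=\tau$, and call its quadratic space $\tilde V$. Choose $U\subset K_{l_0}\cap\tilde V$ of dimension $s=2\tau-\sigma<n$. Then $U^\perp/U\cong V$. The map $l\mapsto\pi_U(K_l)$ is generically strict, and its value $\phi^s(K_{l_0}/U)$ at $l_0$ has Artin invariant $n$.

This map is nonconstant. Otherwise, for two general lines $l$ and $l'$, the $2n$-dimensional space $(K_l\cap U^\perp)+U_k$ would contain both $K_l\cap U^\perp$ and $K_{l'}\cap U^\perp$. These meet trivially and have dimension $2n-s>n$, which is impossible.

The point $K_{l_0}$ lies on $M_w$ for each of the $[s]$ lines $\langle w\rangle\subset U$. By \eqref{E:piU}, the degree of the map is therefore at most
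$$p^n-1-(p-1)[s]=p^n-p^s.$$
Corollary \ref{C:bound} gives equality.
\end{proof}

Taking $\tau=\lceil\sigma/2\rceil$ shows that bound (1) is attained as well.

\begin{prop}\label{P:unique}
Let $\sigma=2r$. Up to $O(V)$ and isomorphisms of the source, Example \ref{X:res} is the only generically strict map of degree $p^r-1$ from a smooth connected projective curve $C$ to $M$.
\end{prop}

\begin{proof}
By Corollary \ref{C:bound}, every strict $u$ has $r(u)=r$ and $e=1$. Thus $C\cong\P^1$. Fix a coordinate $t$. The vector of Lemma \ref{L:z} can be written $z_u=y_u+ty_u'$ with $y_u,y_u'\in V_k$.

The plane $Y_u=\langle y_u,y_u'\rangle$ contains $x_r$, by Proposition \ref{P:bound}, and also a vector of top index $2r$. Comparing top indices gives
\begin{equation}\label{E:Y}
\phi^rK(u)=\bigoplus_{i=0}^{r-1}\phi^iY_u.
\end{equation}
Choose strict points $u,w$ with $K(u)\neq K(w)$, and put $W=Y_u+Y_w$. For $a,b\in\{u,w\}$ and $0\leq i<r$ we have $(z_a,\phi^iz_b)=0$, since both vectors lie in $K$.

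For $i>0$ the monomials $1,t,t^{p^i},t^{1+p^i}$ are distinct. Hence $W\perp\phi^iW$ for $0<i<r$. For $i=0$ we get
$$(y_u,y_w)=(y_u',y_w')=0,\qquad(y_u,y_w')=-(y_u',y_w).$$
If the last value were zero, then \eqref{E:Y} would give $K(u)\perp K(w)$, so that $K(u)=K(w)$. Thus $W$ is nondegenerate of dimension $4$, and $V_k$ is the orthogonal sum of $W,\dots,\phi^{r-1}W$. As $\phi^rW$ is orthogonal to every summand but the first, $\phi^rW=W$.

Now $K=\bigoplus_{i<r}\phi^i\langle z_u,z_w\rangle$, and the plane $\langle z_u,z_w\rangle$ parametrizes one ruling of $W$ isomorphically. Since $K$ is characteristic, $\phi^r$ exchanges the rulings of $W$. So the fixed space $W^{\phi^r}$ is the non-split quadratic space of dimension $4$ over $\F_{p^r}$. The map $y\mapsto\sum_{i<r}\phi^iy$ identifies its trace form with the form on $V$. A reflection of $W^{\phi^r}$ exchanges the two rulings, so the choice of ruling does not matter. We have recovered Example \ref{X:res}.
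\end{proof}

\begin{prop}\label{P:infinite}
If $\sigma\geq3$, every strict point of $M$ lies on infinitely many rational curves of degree $p^{\sigma-1}-1$.
\end{prop}

\begin{proof}
Let $B$ be a strict point with Ogus vectors $y_i$. For $\langle z\rangle\subset\langle y_0,y_1\rangle$, the space $P_z=\langle z,\phi z,\dots,\phi^{\sigma-2}z\rangle$ is a hyperplane of $B$. Let $K_z\supset P_z$ be the adjacent Lagrangian. It is characteristic, since $\dim P_z\cap\phi P_z\geq\sigma-2$.

This defines a map $\P^1\to M$, whose image we call $\Gamma_B$. By (L1), $\deg K=2\deg P=-2[\sigma-1]$, so the map has degree $p^{\sigma-1}-1$. It is birational onto $\Gamma_B$, because the generic $\langle z\rangle$ equals $K_z\cap\langle y_0,y_1\rangle$. Since $K_{y_1}=\phi B$ is strict, all but finitely many points of $\Gamma_B$ are strict.

The curve $\Gamma_B$ determines $B$. Indeed, suppose that all $K_z$ are also adjacent to some $B'\neq B$. Then $B\cap B'$ has dimension $\sigma-2>0$ and lies in every $P_z$. But for $z=y_1-ty_0$, the hyperplane $P_z$ is the kernel of the form $y_i\mapsto t^{[i]}$, and these forms span $B^\vee$ as $t$ varies.

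Now let $K_0$ be strict, and let $B$ be any strict point of $\Gamma_{K_0}$. Then $K_0\cap B=\langle z,\dots,\phi^{\sigma-2}z\rangle$ for some $z$. This $z$ lies in $\bigcap_{i=0}^{\sigma-2}\phi^{-i}B=\langle y_0,y_1\rangle$, so $K_0\in\Gamma_B$. There are infinitely many choices of $B$, and they give distinct curves.
\end{proof}

\section{Families of K3 surfaces}\label{S:K3}

Let $N$ be the supersingular K3 lattice of Artin invariant $\sigma\leq10$. Take $V=pN^\vee/pN$, with the form induced by $p^{-1}(\cdot,\cdot)$. A \emph{marking} of a family $X\to S$ is an isometric map $N\to\operatorname{Pic}_{X/S}$. We use the following results of Ogus \cite{O1,O2}. The Torelli theorem in them was extended to $p=3$ in \cite{BL}.

\begin{thm}[Ogus, Bragg--Lieblich]\label{T:ogus}
Let $S$ be a smooth $k$-scheme.
\begin{enumerate}
\item A marked family $X\to S$ has a period $K\in M(S)$, and the kernel of $c_1:N\otimes\cO_S\to H^2_{\mathrm{dR}}(X/S)$ is $\phi K$. The geometric fiber at $s$ has N\'eron--Severi lattice
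$$N(s)=\{y\in N^\vee: py\bmod pN\in K(s)\},$$
so it has the same Artin invariant as $K(s)$.
\item Marked families over $S$ correspond to pairs $(K,\alpha)$ with $K\in M(S)$. Here $\alpha$ assigns to each $s\in S$ a connected component $\alpha(s)$ of
$$\{h\in N_{\R}:h^2>0,\ (h,d)\neq0\text{ for all }d\in N(s)\text{ with }d^2=-2\},$$
in such a way that $\alpha(s_0)\subset\alpha(s)$ whenever $s$ specializes to $s_0$. The set $\alpha(s)$ is the ample cone of the fiber.
\item Every supersingular K3 surface over $k$ of Artin invariant at most $\sigma$ has a marking. Two marked surfaces have isomorphic underlying surfaces if and only if their periods lie in the same $O(V)$-orbit.
\end{enumerate}
\end{thm}

By (3), a marked family over a connected curve is isotrivial exactly when its period map is constant. The next lemma is implicit in \cite{O1}.

\begin{lem}\label{L:hodge}
For a marked family $f:X\to S$, the pullback of $\lambda$ is $f_*\Omega^2_{X/S}$.
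\end{lem}

\begin{proof}
At a closed point let $H=H^2_{\mathrm{cris}}(X_s/W(k))$. The crystalline Frobenius $\Phi$ acts on $N\otimes W(k)$ as $p\phi$. If $y\in N\otimes W(k)$ lifts a vector of $K(s)$, then $\phi y\in pH$ by Theorem \ref{T:ogus}(1), so $\Phi y\in p^2H$. Mazur's theorem \cite[Theorem 8.26]{BO} identifies the reduction of $\Phi^{-1}(p^2H)$ with $F^2H^2_{\mathrm{dR}}$. Thus $c_1$ induces a map of line bundles $K/(K\cap\phi K)\to f_*\Omega^2_{X/S}$, which is injective on every fiber.
\end{proof}

\begin{lem}\label{L:projective}
Every map from a smooth projective curve $C$ to $M$ is the period map of a projective marked family.
\end{lem}

\begin{proof}
The hyperplanes $d^\perp$, for $d\in N^\vee$ with $d^2=-2$, are locally finite in the cone $\{h^2>0\}$. Choose $h\in N$ in this cone and on none of them. Let $\alpha(s)$ be the component containing $h$. Since $N(s)$ can only grow under specialization, Theorem \ref{T:ogus}(2) gives a marked family on whose fibers $h$ is ample. By Tsen's theorem, $h$ is represented by a line bundle on the total space.
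\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first mark the family $f$. As $\P^1$ is simply connected, the sheaf $R^2f_*\Z_\ell(1)$ is constant for a prime $\ell\neq p$. So the Galois group of $k(t)$ acts trivially on the geometric Picard group of the generic fiber, which is isometric to $N$. The Picard scheme of that fiber is \'etale and $\operatorname{Br}(k(t))=0$. Hence every class is represented by a line bundle over $k(t)$, and this extends to the regular space $X$.

The resulting period map is nonconstant and generically strict. Its degree is $\deg f$ by Lemma \ref{L:hodge}. The bounds now follow from Corollary \ref{C:bound}, and uniqueness from Proposition \ref{P:unique}. Sharpness follows from Proposition \ref{P:sharp} and Lemma \ref{L:projective}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
A strict point lies on one twistor line for each isotropic line $\langle v\rangle\subset V$. These curves are distinct: by Lemma \ref{L:twistor}, since $\sigma\geq3$, the line $\langle v\rangle$ is the only one with $M_v\cdot\ell>1$. The rest follows from Proposition \ref{P:infinite} and Lemma \ref{L:projective}.
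\end{proof}

\begin{cor}\label{C:finite}
Any finite set of supersingular K3 surfaces over $k$ occurs among the fibers of a non-isotrivial projective family over $\P^1$.
\end{cor}

\begin{proof}
Enlarge the set so that it contains two non-isomorphic surfaces, and take $\sigma=10$. As $O(V)$ exchanges the components of $M$, the surfaces are represented by points $K_1,\dots,K_m$ of one component $M^+$.

By \cite{BL} there is a dominant rational map $g:\A^9\dashrightarrow M^+$. (This also follows by induction, since the parametrization in Lemma \ref{L:twistor} works over the perfect closure of a function field.) The closure of the graph of $g$ in $\P^9\times M^+$ surjects onto $M^+$. Choose distinct $t_i\in k$. Then there are $k((t-t_i))$-points $a_i$ of the domain of $g$ such that $g(a_i)$ specializes to $K_i$.

This condition on $a_i$ is open for the $(t-t_i)$-adic topology. By weak approximation, one point of $\A^9(k(t))$ satisfies all $m$ conditions. Apply Lemma \ref{L:projective} to the resulting map $\P^1\to M^+$.
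\end{proof}

\section{Covering families and degenerations}\label{S:cover}

In view of Lemma \ref{L:twistor}, Theorem \ref{B}(1) follows from the next statement. We prove it by degenerating a moving curve until one of its components lies in a divisor $M_v$.

\begin{prop}
For $\sigma\geq2$ there is a dense open set $M^{\gen}\subset M$ of strict points such that every complete integral curve of degree at most $(p-1)p^{\sigma-2}$ meeting $M^{\gen}$ is a twistor line.
\end{prop}

\begin{proof}
For $\sigma=2$ each component of $M$ is a twistor line. Let $\sigma\geq3$ and argue by induction.

The integral curves of degree at most $(p-1)p^{\sigma-2}$ are parametrized by finitely many integral locally closed subschemes of the Hilbert scheme. Define $M^{\gen}$ by removing from the strict locus the closures of the loci swept out by those families that dominate no component of $M$.

Let $T$ be the closure of one of the remaining subschemes, and let $\mathcal C\to T$ be the universal curve. Then $\mathcal C$ is integral, its fibers are connected, and it maps onto a component of $M$. Let $\gamma$ be the numerical class of the fibers. A general fiber meets the strict locus, so
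$$M_w\cdot\gamma\geq0\quad\text{for all }w.$$
It suffices to find $w$ with $\pi_w^*\lambda\cdot\gamma=0$. Every integral fiber meeting $M^{\gen}$ is then contracted by $\pi_w$ to a strict point, so it is a twistor line.

\smallskip
\emph{Step 1: there is a $v$ with $M_v\cdot\gamma=0$.}
The determinant of the pairing between $K$ and $\phi^\sigma K$ is a section of $(\det K)^{-1-p^\sigma}$. It is nonzero at strict points. Along $M_w$, the space $K\cap\phi^\sigma K$ contains $w$ and has even dimension, so the section vanishes to order at least $2$. By \eqref{E:det},
$$\sum_{\langle w\rangle}M_w\cdot\gamma\leq\frac{p^\sigma+1}{p-1}\deg\gamma\leq(p^\sigma+1)p^{\sigma-2}.$$
The sum has $(p^\sigma+1)[\sigma-1]$ terms, and $[\sigma-1]>p^{\sigma-2}$. Hence some term is zero.

\smallskip
\emph{Step 2: some fiber contains a twistor line of $M_v$.}
The preimage of $M_v$ in $\mathcal C$ is a Cartier divisor, of pure dimension $\dim T$. Choose a component $D$ of it whose image meets $(M_v)^{\gen}$. A general fiber of $\mathcal C$ misses $M_v$, so $D$ does not dominate $T$. Therefore every point of $D$ lies on a curve in $D$ that is contracted in $T$.

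It follows that some fiber $\mathcal C_t$ has a component $C_1\subset M_v$ meeting $(M_v)^{\gen}$. Write the cycle of $\mathcal C_t$ as $C_1+E$, with $E$ effective. By Proposition \ref{P:proj}(2),
$$(p-1)p^{\sigma-2}\geq\deg\gamma=\pi_v^*\lambda\cdot\gamma=p\deg C_1+\pi_v^*\lambda\cdot E\geq p\deg C_1.$$
By induction $C_1$ is a twistor line of $M_v$, so equality holds throughout. Put $s=p^{\sigma-3}$. Then
$$\deg\gamma=p(p-1)s,\qquad\deg C_1=(p-1)s,\qquad\deg E=(p-1)^2s.$$
Moreover, $\pi_v$ contracts each component of $E$. Since $\mathcal C_t$ is connected, the image points lie on $\pi_v(C_1)$.

\smallskip
\emph{Step 3: the components of $E$.}
Let $E'$ be a component of $E$, with image $\bar K\in\pi_v(C_1)$. Its degree is smaller than that of a twistor line of $M$, so $\bar K$ is not strict. Since $\pi_v$ is Frobenius on $C_1$, Lemma \ref{L:twistor} shows that $\bar K\cap\bar V$ is a line $\langle\bar w\rangle$. Thus $\bar K/\bar w$ is strict.

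By Proposition \ref{P:proj}(3), $E'$ lies in $M_w$ for some lift $w$ of $\bar w$, and it is a twistor line of $M_w$ attached to $v$. In particular $\deg E'=(p-1)s$. Hence $E$ is a sum of exactly $p-1$ such curves, counted with multiplicity.

\smallskip
\emph{Step 4: conclusion.}
Fix a vector $\bar w$ arising in Step 3, with lifts $w_j=w+jv$ for $j\in\F_p$. Let $a_j$ be the number of curves of $E$ lying in $M_{w_j}$, counted with multiplicity, and put $a=\sum a_j$.

For $i\neq j$, the scheme $M_{w_i}\cap M_{w_j}$ is the divisor of $M_{w_i}$ attached to $v$. It contains no curve of $E$, because $\pi_v$ is finite on $M_v$. So $1\leq a\leq p-1$. For a curve $E'\subset M_{w_i}$ of $E$, Lemma \ref{L:twistor} and Proposition \ref{P:proj}(2) give
$$M_{w_j}\cdot E'=\begin{cases}s&\text{if }j\neq i,\\-(p-1)s&\text{if }j=i.\end{cases}$$
The other curves of $E$ lie over points outside $\bar M_{\bar w}$, so they miss every $M_{w_j}$.

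The number $\mu=M_{w_j}\cdot C_1=\bar M_{\bar w}\cdot C_1$ is independent of $j$. It satisfies $\mu\leq s$, because $\lambda-(p-1)\bar M_{\bar w}$ is nef on $\bar M$. Altogether,
$$0\leq M_{w_j}\cdot\gamma=\mu+s(a-pa_j).$$
Taking $j$ with $a_j\geq1$ forces $\mu=s$ and $a=p-1$. Since $a<p$, there is also a $j$ with $a_j=0$. For that $j$ we get $M_{w_j}\cdot\gamma=ps$, and therefore
$$\pi_{w_j}^*\lambda\cdot\gamma=\deg\gamma-(p-1)ps=0.\qedhere$$
\end{proof}

\end{document}
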